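\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\A}{\mathbf{a}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\Perms}{\mathsf{Perms}}
\newcommand{\RPerms}{\mathsf{RPerms}}
\newcommand{\RPosets}{\mathsf{RPosets}}
\newcommand{\RMatrices}{\mathsf{RMatrices}}
\newcommand{\RAsc}{\mathsf{RAsc}}
\newcommand{\bap}{f_{\mathsf{AP}}}
\newcommand{\bas}{f_{\mathsf{AS}}}
\newcommand{\bps}{f_{\mathsf{PS}}}
\newcommand{\bpm}{f_{\mathsf{PM}}}
\newcommand{\barred}{3\overline{1}52\overline{4}}

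\title[Duality for restricted Fishburn permutations]{A short proof of the duality theorem for restricted Fishburn permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dukes and McNamara proved that duality of (2+2)-free posets acts on permutations avoiding $\barred$ as reverse, complement and inverse. We give a short proof that uses only the definitions of the bijections involved. The poset of such a permutation can be read from the empty south-east quadrants of its diagram, and reflecting the diagram reverses this order. The same picture gives their results on ascent sequences, matrices and Catalan families.
\end{abstract}

\maketitle

\section{Introduction}

Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{bcdk} used ascent sequences to build, one element at a time, both the unlabelled (2+2)-free posets and the permutations now named after Fishburn. Dukes and Parviainen~\cite{dp} brought Fishburn's upper-triangular matrices~\cite{Fis} into this correspondence and asked how it transports poset duality. On matrices, duality is reflection in the antidiagonal~\cite{djk}. On the other structures its effect is harder to see.

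Dukes and McNamara~\cite{dm} answered the question for the self-modified ascent sequences, whose permutations are those avoiding the barred pattern $\barred$. Their duality theorem \cite[Theorem~4.13]{dm} says that the dual of such a permutation is the inverse of its reverse-complement. To prove it, they pass to matrices, apply the result of~\cite{djk}, return through explicit formulas for the ascent sequence and the permutation, and then verify an identity among partial sums along three traversals of the matrix. Later, Cerbai and Claesson~\cite{trees} computed duality on all modified ascent sequences by means of Fishburn trees and covers. The Burge transpose~\cite{burge} takes one from those sequences to permutations.

The purpose of this paper is to prove the duality theorem directly on the permutation. In Section~\ref{sec:restricted} we attach a poset $Q(\pi)$ to each permutation $\pi$, by a rule that is symmetric in positions and values. One short induction identifies $Q(\pi)$ with the poset of~\cite{bcdk} when $\pi$ avoids $\barred$. The theorem then follows in Subsection~\ref{sub:perms} by reflecting the diagram of $\pi$. No matrices, modified sequences or trees are needed, and the only results quoted are the bijections that occur in the statement.

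The rest of the paper is not needed for that proof. It uses $Q(\pi)$ to recover the duality formula of~\cite{dm} for ascent sequences (Subsection~\ref{sub:matrices}) and their Catalan correspondence (Section~\ref{sec:catalan}). Section~\ref{sec:open} raises a question.

Some of our ingredients come from \cite[Section~4]{bcdk}: the link between active sites and levels, the use of right-to-left minima for this class, and induction by deleting the largest entry. See~\cite{ccs} for a generalization of the class. What we add is the self-dual description of the order relation, which we have not found in the literature.

\section{Preliminaries}\label{sec:prelim}

\subsection{The classical sets}

Intervals such as $[1,t)$ consist of integers. An \emph{ascent sequence} is a sequence of non-negative integers $\A=(a_1,\dots,a_n)$ with $a_1=0$ and $a_k\le 1+\asc(a_1,\dots,a_{k-1})$ for $k>1$, where $\asc$ counts ascents.

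A finite poset $P$ is \emph{(2+2)-free} exactly when its strict downsets form a chain $\emptyset=D_0\subsetneq\dots\subsetneq D_{\ell(P)}$. The elements with strict downset $D_i$ form \emph{level} $i$, written $L_i$. The least level containing a maximal element is $\ell^\star(P)$. We consider posets up to isomorphism and write $P^*$ for the dual of $P$.

The set $\Perms_n$ of \emph{Fishburn permutations} consists of the permutations of $[1,n]$ with no occurrence $\pi_i\pi_{i+1}\pi_k$ of $231$ in which $\pi_i=\pi_k+1$. The \emph{diagram} of $\pi$ is the set of points $(i,\pi_i)$. We identify each point with its entry $\pi_i$.

\subsection{The bijections}

Two recursive maps on ascent sequences are shown in~\cite{bcdk} to be bijections, onto the Fishburn permutations and onto the (2+2)-free posets respectively.

\begin{definition}
In a Fishburn permutation, the two end sites are \emph{active}, and so is the site just after an entry $v$ if $v=1$ or $v-1$ lies to the left of $v$. Number the active sites $0,1,\dots$ from the left. Set $\bas(0)=1$, and obtain $\bas(a_1,\dots,a_n)$ by inserting $n$ at active site $a_n$ of $\bas(a_1,\dots,a_{n-1})$.
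\end{definition}

\begin{definition}
Let $\bap(0)$ be the one-element poset. Obtain $\bap(a_1,\dots,a_n)$ from $P=\bap(a_1,\dots,a_{n-1})$ as follows.
\begin{itemize}
\item[$\mathsf{AP1}$] If $a_n\le\ell^\star(P)$, add a maximal element with strict downset $D_{a_n}$.
\item[$\mathsf{AP2}$] If $a_n=\ell(P)+1$, add an element above all of $P$.
\item[$\mathsf{AP3}$] Otherwise, add a maximal element with strict downset $D_{a_n}$, and put each maximal element of $P$ of level less than $a_n$ below each element of $P$ of level at least $a_n$.
\end{itemize}
\end{definition}

Put $\bps=\bas\circ\bap^{-1}$. The \emph{dual} of the permutation $\pi=\bps(P)$ is $\pi^*=\bps(P^*)$.

\section{Restricted permutations and their posets}\label{sec:restricted}

Let $\RPerms_n$ be the set of permutations of $[1,n]$ that avoid $\barred$. This means that every occurrence of $231$ is the $352$ of some occurrence of $31524$. The first two entries of a $231$ are then never adjacent, since the barred $1$ must fit between them. Hence $\RPerms_n\subseteq\Perms_n$.

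\begin{definition}\label{def:Q}
For any permutation $\pi$, let $Q(\pi)$ be the set of points of its diagram, ordered by
\[
x\prec y\iff\text{no point is both weakly below $x$ and weakly to the right of $y$.}
\]
\end{definition}

Equivalently, $x\prec y$ if and only if $x<\mu(y)$, where $\mu(y)$ is the least entry weakly to the right of $y$. Since $\mu(y)\le y$, this is a strict partial order.

By a \emph{minimum} of $\pi$ we mean a right-to-left minimum, that is, an entry $y$ with $\mu(y)=y$. The minima $1=t_0<\dots<t_\ell$ occur in this order, and $t_\ell$ is the last entry. Cutting $\pi$ just after each minimum gives \emph{blocks} $B_0,\dots,B_\ell$, and $\mu(y)=t_i$ for $y\in B_i$. So $Q(\pi)$ is (2+2)-free, with
\begin{equation}\label{equ:levels}
D_i=[1,t_i),\qquad L_i=B_i,\qquad \{\text{maximal elements}\}=[t_\ell,n].
\end{equation}

\begin{example}
The permutation $\bas(0,0,1,0,2,1)=421635$ has blocks $421\,|\,63\,|\,5$. Their strict downsets are $\emptyset$, $\{1,2\}$ and $\{1,2,3,4\}$. See Figure~\ref{fig:reflect}.
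\end{example}

\begin{lemma}\label{lem:minima}
An entry $v>1$ of $\pi\in\RPerms_n$ is a minimum if and only if $v-1$ lies to its left.
\end{lemma}

\begin{proof}
If $v$ is a minimum, every smaller entry lies to its left. Conversely, if $v-1$ lies to the left of $v$ and some $u<v$ lies to its right, then $v-1,v,u$ is an occurrence of $231$ with no value available for the barred $4$.
\end{proof}

Thus the active sites of a permutation in $\RPerms_n$ are the boundaries of its blocks: site $i\le\ell$ is just before $B_i$, and site $\ell+1$ is at the end.

\begin{prop}\label{pro:key}
If $\pi=\bas(\A)\in\RPerms_n$, then $\bap(\A)=Q(\pi)$; in other words, $\bps(Q(\pi))=\pi$. Moreover, each entry $k$ lies in the block $B_{a_k}$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Delete $n$ from $\pi$ to get $\tau=\bas(a_1,\dots,a_{n-1})$. The entry $n$ can never serve as a barred entry of $\barred$, so $\tau\in\RPerms_{n-1}$. By induction, $\bap(a_1,\dots,a_{n-1})=Q(\tau)$. Let $t_0<\dots<t_\ell$ be the minima of $\tau$.

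Inserting $n$ does not change $\mu$ on the old entries. They therefore stay in their blocks, and $Q(\pi)$ is $Q(\tau)$ together with a new maximal element $n$ whose strict downset is $[1,\mu(n))$.

If $a_n=\ell+1$, then $n$ goes at the end and forms block $\ell+1$. It lies above all of $Q(\tau)$, as $\mathsf{AP2}$ prescribes.

If $a_n\le\ell$, then $n$ goes at the front of $B_{a_n}$, so its strict downset is $D_{a_n}$. This is what $\mathsf{AP1}$ prescribes, provided that $a_n\le\ell^\star(Q(\tau))$. Now $t_\ell$ is still the last entry of $\pi$, so no larger entry is a minimum. By Lemma~\ref{lem:minima}, the entries $n,n-1,\dots,t_\ell$ occur in $\pi$ in this order. By~\eqref{equ:levels}, all maximal elements of $Q(\tau)$ thus lie to the right of $n$, and so have level at least $a_n$.
\end{proof}

\section{Poset duality under the bijections}

\subsection{Duality for permutations}\label{sub:perms}

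Let $\mathrm{rev}(\pi)=\pi_n\dots\pi_1$, and let $\mathrm{comp}$ replace each entry $v$ by $n+1-v$. The diagram of
\[
\pi^\dagger=(\mathrm{comp}(\mathrm{rev}(\pi)))^{-1}
\]
is the image of the diagram of $\pi$ under the reflection $(i,v)\mapsto(n+1-v,\,n+1-i)$.

\begin{theorem}[Dukes and McNamara]\label{thm:main}
If $\pi$ avoids $\barred$, then
\[
\pi^*=(\mathrm{comp}(\mathrm{rev}(\pi)))^{-1}.
\]
\end{theorem}

\begin{proof}
The reflection interchanges ``weakly below'' and ``weakly to the right of'', so $Q(\pi^\dagger)=Q(\pi)^*$ by Definition~\ref{def:Q}. It also fixes the patterns $231$ and $31524$, swapping the two barred points of the latter, so $\pi^\dagger$ avoids $\barred$. Proposition~\ref{pro:key}, applied to $\pi$ and to $\pi^\dagger$, now gives
\[
\pi^*=\bps(Q(\pi)^*)=\bps(Q(\pi^\dagger))=\pi^\dagger.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.45]
\begin{scope}
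\fill[black!15] (3.5,0.5) rectangle (6.5,2.5);
\draw (0.5,0.5) rectangle (6.5,6.5);
\draw[dashed] (0.5,6.5)--(6.5,0.5);
\foreach \x/\y in {1/4,2/2,3/1,4/6,5/3,6/5}
  {\fill (\x,\y) circle (4pt); \node at (\x,0) {\small $\y$};}
\end{scope}
\begin{scope}[xshift=10cm]
\fill[black!15] (4.5,0.5) rectangle (6.5,3.5);
\draw (0.5,0.5) rectangle (6.5,6.5);
\draw[dashed] (0.5,6.5)--(6.5,0.5);
\foreach \x/\y in {1/3,2/1,3/6,4/2,5/5,6/4}
  {\fill (\x,\y) circle (4pt); \node at (\x,0) {\small $\y$};}
\end{scope}
\end{tikzpicture}
\caption{A permutation and its dual. The empty quadrant shows $2\prec6$ on the left. The reflection sends $2$ to $5$ and $6$ to $3$, and the reflected quadrant shows $3\prec5$ on the right.}
\label{fig:reflect}
\end{figure}

\subsection{Duality for ascent sequences and matrices}\label{sub:matrices}

A \emph{Fishburn matrix} is an upper-triangular matrix of non-negative integers with no zero row or column. We number rows and columns from $0$. Given a (2+2)-free poset $P$ with $\ell=\ell(P)$, put $D_{\ell+1}=P$ and let $\bpm(P)$ be the matrix with entries
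\[
m_{ij}=|L_i\cap(D_{j+1}\setminus D_j)|,\qquad 0\le i,j\le\ell.
\]
This is a bijection onto the Fishburn matrices, and $\bpm\circ\bap$ is the bijection of Dukes and Parviainen; see~\cite{Fis,djk}. Duals of matrices and of ascent sequences are defined through $\bpm$ and $\bap^{-1}$.

Following~\cite{dm}, we consider three more restricted sets.
\begin{itemize}
\item $\RPosets_n$ consists of the $n$-element (2+2)-free posets with a chain that meets every level.
\item $\RMatrices_n$ consists of the Fishburn matrices with sum $n$ and positive diagonal.
\item $\RAsc_n$ consists of the self-modified ascent sequences of length $n$: those in which $a_k>a_{k-1}$ implies $a_k=1+\asc(a_1,\dots,a_{k-1})$.
\end{itemize}
The last condition says that the maximal weakly decreasing runs begin with $0,1,2,\dots$ in turn. Hence, with exponents denoting repetition,
\[
M\longmapsto\A(M)=\bigl(0^{m_{00}};\ 1^{m_{11}},0^{m_{01}};\ \dots;\ \ell^{m_{\ell\ell}},\dots,1^{m_{1\ell}},0^{m_{0\ell}}\bigr)
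\]
is a bijection from $\RMatrices_n$ to $\RAsc_n$.

Let $\pi\in\RPerms_n$. Besides its blocks, consider its \emph{bands} $K_j=[t_j,t_{j+1})$, where $t_{\ell+1}=n+1$. By~\eqref{equ:levels}, the matrix of $Q(\pi)$ simply counts points in a grid:
\begin{equation}\label{equ:grid}
m_{ij}=|B_i\cap K_j|.
\end{equation}
Each band occurs in $\pi$ in decreasing order, by Lemma~\ref{lem:minima}. The reflection sends minima to minima and reverses their order, so it takes $B_i$ to band $\ell-i$ of $\pi^\dagger$, and $K_j$ to block $\ell-j$. In particular, the blocks are decreasing too.

We can now recover Corollary~3.8 and Theorem~4.3 of~\cite{dm}. Write $\flip(M)$ for the matrix whose $(i,j)$ entry is $m_{\ell-j,\,\ell-i}$.

\begin{corollary}\label{cor:restricted}
The classical bijections restrict to bijections among $\RPerms_n$, $\RPosets_n$, $\RMatrices_n$ and $\RAsc_n$, under which $M$ corresponds to $\A(M)$. Moreover, $M^*=\flip(M)$ and $\A(M)^*=\A(\flip(M))$.
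\end{corollary}

\begin{proof}
For $\pi\in\RPerms_n$, the chain $t_0\prec\dots\prec t_\ell$ shows that $Q(\pi)\in\RPosets_n$. For any $P\in\RPosets_n$, a chain $w_0\prec\dots\prec w_\ell$ meeting every level has $w_i\in L_i\cap(D_{i+1}\setminus D_i)$, so $\bpm(P)\in\RMatrices_n$. We thus have injections
\[
\RPerms_n\longrightarrow\RPosets_n\longrightarrow\RMatrices_n\longrightarrow\RAsc_n .
\]
By Proposition~\ref{pro:key}, the ascent sequence of $\pi$ lists the block numbers of $1,\dots,n$. Since the bands are decreasing, \eqref{equ:grid} shows that this list is $\A(M)$. So the composite is $\bas^{-1}$. It is onto because $\bas(\RAsc_n)=\RPerms_n$ \cite[Prop.~10]{bcdk}, and hence all three maps are bijections.

Finally, the reflection takes $B_i\cap K_j$ to the intersection of block $\ell-j$ and band $\ell-i$ of $\pi^\dagger=\pi^*$. The matrix of $\pi^*$ is therefore $\flip(M)$, and its ascent sequence is $\A(\flip(M))$.
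\end{proof}

\section{The Catalan restriction}\label{sec:catalan}

The grid also gives \cite[Cor.~5.9]{dm}. An \emph{SE-pair} of a Fishburn matrix is a pair of non-zero entries $m_{ij}$, $m_{i'j'}$ with $i<i'\le j<j'$. Jel\'inek \cite[Lem.~1.2]{Jel} showed that a (2+2)-free poset is series-parallel exactly when its matrix has no SE-pair.

\begin{corollary}
For an ascent sequence $\A$ with permutation $\pi$ and matrix $M$, the following are equivalent: \textup{(a)} $\pi$ avoids $231$; \textup{(b)} $\A$ avoids $101$; \textup{(c)} $M$ has no SE-pair.
\end{corollary}

\begin{proof}
As in~\cite{dm}, we first note that each condition places us in the restricted sets. For (a) this is immediate. For (b), suppose $k$ is least with $a_{k-1}<a_k\le\asc(a_1,\dots,a_{k-1})$. Then $(a_1,\dots,a_{k-1})$ is self-modified and so contains the value $a_k$, which gives a $101$. For (c), if $m_{ii}=0$, then non-zero entries in column $i$ and row $i$ form an SE-pair. So we may assume $\pi\in\RPerms_n$.

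An SE-pair gives $x\in B_i\cap K_j$ and $y\in B_{i'}\cap K_{j'}$ with $i<i'\le j<j'$. Then $z=t_{i'}$ satisfies $z<x<y$, and $a_za_xa_y$ is a $101$.

If $a_za_xa_y$ is a $101$, then $x,y,z$ is a $231$ in $\pi$, because the blocks are decreasing.

If $x,y,z$ is a $231$ with $x\in B_i\cap K_j$ and $y\in B_{i'}\cap K_{j'}$, then $i<i'$ and $j<j'$, because blocks and bands are decreasing. Also $t_{i'}=\mu(y)\le z<x<t_{j+1}$, so $i'\le j$. This is an SE-pair.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} does not extend to all of $\Perms_n$. The permutation $3142=\bas(0,1,0,1)$ corresponds to the self-dual poset N, while its reflection $2413$ is not a Fishburn permutation. Jel\'inek \cite[Conj.~4.1]{Jel} proposed a different family, the permutations with no subsequence $\pi_i\pi_{i+1}\pi_j$ such that $\pi_i+1=\pi_j<\pi_{i+1}$. He conjectured a bijection from this family to the Fishburn matrices that respects four statistics and takes inversion to $\flip$. Chen, Yan and Zhou~\cite{cyz} found a bijection that respects the statistics but lacks the symmetry.

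\begin{problem}
Is there a rule in the style of Definition~\ref{def:Q}, symmetric in positions and values, that maps Jel\'inek's permutations bijectively to the (2+2)-free posets?
\end{problem}

\begin{thebibliography}{99}

\bibitem{bcdk} M. Bousquet-M\'elou, A. Claesson, M. Dukes and S. Kitaev, (2+2)-free posets, ascent sequences and pattern avoiding permutations, \emph{J. Combin. Theory Ser. A} 117 (2010), 884--909.

\bibitem{burge} G. Cerbai and A. Claesson, Transport of patterns by Burge transpose, arXiv:2005.07950.

\bibitem{trees} G. Cerbai and A. Claesson, Fishburn trees, arXiv:2211.07200.

\bibitem{ccs} G. Cerbai, A. Claesson and B. E. Sagan, Self-modified difference ascent sequences, arXiv:2408.06959.

\bibitem{cyz} D. Chen, S. H. F. Yan and R. D. P. Zhou, Equidistributed statistics on Fishburn matrices and permutations, arXiv:1808.04191.

\bibitem{djk} M. Dukes, V. Jel\'inek and M. Kubitzke, Composition matrices, (2+2)-free posets and their specializations, \emph{Electron. J. Combin.} 18 (2011), P44.

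\bibitem{dm} M. Dukes and P. R. W. McNamara, Refining the bijections among ascent sequences, (2+2)-free posets, integer matrices and pattern-avoiding permutations, \emph{J. Combin. Theory Ser. A} 167 (2019), 403--430. Numbering as in arXiv:1807.11505.

\bibitem{dp} M. Dukes and R. Parviainen, Ascent sequences and upper triangular matrices containing non-negative integers, \emph{Electron. J. Combin.} 17 (2010), R53.

\bibitem{Fis} P. C. Fishburn, \emph{Interval Orders and Interval Graphs}, Wiley, 1985.

\bibitem{Jel} V. Jel\'inek, Catalan pairs and Fishburn triples, \emph{Adv. in Appl. Math.} 70 (2015), 1--31.

\end{thebibliography}

\end{document}
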